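\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}

\begin{document}
\allowdisplaybreaks[3]
\pagestyle{plain}
\title{Sharp Hardy-Littlewood-Sobolev inequalities and the generalized Yamabe problem on arbitrary positive conformal classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve Zhu's generalized Yamabe problem on every compact manifold of dimension $n\ge3$ with positive conformal Laplacian, for every order $\alpha>0$. Han and Zhu treated locally conformally flat manifolds. We show that the sharp constant in the associated Hardy-Littlewood-Sobolev inequality (reversed for $\alpha>n$, logarithmic for $\alpha=n$) equals that of the sphere only for the round conformal class. In every other class the extremal metrics exist, are smooth, and form a compact set after normalization of the volume.
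\end{abstract}

\maketitle

\section{Introduction}

Curvature equations of higher or fractional order in conformal geometry are usually built from a differential or pseudodifferential operator. The sharp Hardy-Littlewood-Sobolev (HLS) inequality of Lieb \cite{Lieb} and its reversed form, due to Dou and Zhu \cite{DZ}, suggest starting from an integral operator instead. Following this idea, Zhu \cite{Zhu} used powers of the Green's function of the conformal Laplacian to define a curvature of arbitrary positive order, and posed the corresponding Yamabe problem. This paper answers his question in full.

\smallskip

Throughout, $(M^n,g)$ is a smooth, compact, connected manifold without boundary, $n\ge3$, and the conformal Laplacian $L_g=-\Delta_g+\frac{n-2}{4(n-1)}R_g$ is positive. Equivalently, $g$ is conformal to a metric of positive scalar curvature. This is exactly the condition under which $L_g$ has a positive Green's function $G$, so it is needed to state the problem. Let $d$ be the Riemannian distance, normalize $G$ by $G\sim d^{2-n}$ at the diagonal, and put
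$$\rho_g(x,y)=G(x,y)^{-\frac1{n-2}},\qquad \rho_g(x,x)=0.$$
On the unit sphere $\rho_g$ is the chordal distance. In general
\begin{equation}\label{cov}
\rho_{e^{2\phi}g}(x,y)=e^{(\phi(x)+\phi(y))/2}\rho_g(x,y).
\end{equation}
For $\alpha>0$ define
$$I_\alpha f(x)=\int_MK_\alpha(x,y)f(y)\,dV_y,\qquad
K_\alpha=\begin{cases}\rho_g^{\alpha-n},&\alpha\ne n,\\ \log\rho_g,&\alpha=n.\end{cases}$$
For $\alpha\neq n$, the metric $g_*=u^{4/(n-\alpha)}g$ has constant $\alpha$-curvature $Q$ in the sense of \cite{Zhu} if
\begin{equation}\label{curv}
u=Q\,I_\alpha\big(u^{\frac{n+\alpha}{n-\alpha}}\big),\qquad u>0.
\end{equation}
For $\alpha=2$ this is the Yamabe equation. By \eqref{cov}, equation \eqref{curv} says that the integral operator of $g_*$ maps constants to constants. We take this as the definition when $\alpha=n$. (The values $\alpha=n+2,n+4,\dots$ are excluded in \cite{Zhu} because a variable curvature need not be determined by its equation. They cause no difficulty for constant $Q$.)

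Han and Zhu \cite{HZ} solved \eqref{curv} on locally conformally flat manifolds. They left the general case open, noting that it requires a finer expansion of the Green's function. Zhang and Han \cite{ZH} later gave an existence criterion for extremals of HLS inequalities on compact manifolds, conditional on a strict inequality between sharp constants. Han \cite{Han} studied the CR analogue. We remove the flatness assumption and include the endpoint $\alpha=n$.

\begin{thm}\label{yamabe}
Let $(M^n,g)$, $n\ge3$, be compact with positive conformal Laplacian. For every $\alpha>0$ there is a smooth metric conformal to $g$ whose $\alpha$-curvature is constant.
\end{thm}

The metric is obtained from a sharp inequality. Write $p=\frac{2n}{n+\alpha}$, and let $\langle\cdot,\cdot\rangle$ also denote the integral pairing. For $\alpha\ne n$ we use the functional of \cite{Zhu,HZ},
$$J_\alpha(f)=\frac{\langle I_\alpha f,f\rangle}{\|f\|_p^2},\qquad 0\le f\in L^{\max(p,1)}(M),\quad f\not\equiv0.$$
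For $\alpha=n$ we use
$$J_n(f)=\frac1n\int_Mf\log f\,dV+\langle I_nf,f\rangle,\qquad f\ge0,\quad \int_Mf=1,\quad \int_Mf\log^+f<\infty.$$
Such $f$ are called admissible, and normalized if $\|f\|_p=1$. Set
$$Y_\alpha(M,g)=\sup J_\alpha\quad(\alpha<n),\qquad Y_\alpha(M,g)=\inf J_\alpha\quad(\alpha\ge n).$$
By \eqref{cov} these are conformal invariants. On $\Sn$ they are attained by constants (see Section \ref{best}), and the round metric has constant $\alpha$-curvature by symmetry. Theorem \ref{yamabe} is therefore a consequence of the following result.

\begin{thm}\label{main}
Let $(M^n,g)$ be as in Theorem \ref{yamabe} and not conformally diffeomorphic to $\Sn$. Let $\alpha>0$.
\begin{enumerate}
\item[(i)] We have
\begin{equation}\label{strict}
Y_\alpha(M,g)>Y_\alpha(\Sn)\ \text{ if }\alpha<n,\qquad Y_\alpha(M,g)<Y_\alpha(\Sn)\ \text{ if }\alpha\ge n.
\end{equation}
\item[(ii)] $Y_\alpha(M,g)$ is attained. Every extremal $f$ is smooth and positive, and $f^{2p/n}g$ has constant $\alpha$-curvature.
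\item[(iii)] The normalized extremals form a compact subset of $C^\infty(M)$.
\end{enumerate}
\end{thm}

The main point is (i). We follow the division into cases of Aubin \cite{Au} and Schoen \cite{Sc}, and use a truncated bubble as in \cite{HZ}. The difficulty is that $J_\alpha$ involves $G(x,y)$ with both points moving at the scale $\lambda$ of the bubble. The usual expansion with a fixed pole is not enough, and the curvature terms that appear have both signs. We expand $\rho_g(x,y)$ to fourth order in both variables and compute the resulting integrals exactly. For $n\ge7$ the gain over the sphere is $c_{n,\alpha}|W|^2\lambda^4$, where $W$ is the Weyl tensor and
\begin{equation}\label{cna}
c_{n,\alpha}=\frac{\alpha\,[\,3(n-2)\alpha+n^2-4n+12\,]}{24\,n(n+2)(n-4)(n-6)(n+\alpha-2)(n+\alpha-4)}.
\end{equation}
This is positive for every $\alpha>0$. For $n=6$ there is a logarithmic gain. For $n\le5$ the local curvature terms average out and the mass decides the sign.

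Some related problems involve different functionals. Hang and Yang \cite{HY} use a dual integral formulation of the $Q$-curvature problem; its kernel is the Green's function of the Paneitz operator, which in general is not a multiple of $K_4$. Okikiolu \cite{Ok} studies logarithmic HLS inequalities whose kernel is the Green's function of an operator of order $n$. Maalaoui and Martino \cite{MM} prove a strict Aubin type inequality for a Dirac equation containing the kernel $\rho_g^{-2}$.

In Section \ref{sec2} we study the Green's function and prove \eqref{strict} for all $\alpha$ at once. Sections \ref{sec3}, \ref{sec4} and \ref{sec5} prove (ii) and (iii) for $\alpha<n$, $\alpha>n$ and $\alpha=n$ respectively. They do not rely on the existence criteria of \cite{HZ,ZH}.

\section{Green's function and the sharp constant}\label{sec2}

\subsection{Green's function near the diagonal}

We need the following form of Hadamard's classical expansion.

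\begin{lem}\label{had}
For each $l\ge1$ there are smooth functions $U,Z$ and a $C^l$ function $h$, defined near the diagonal of $M\times M$, such that
\begin{equation}\label{G}
G=d^{2-n}U+Z\log d+h.
\end{equation}
For $y=\exp_x\eta$,
\begin{equation}\label{U}
\begin{split}
U(x,y)={}&1+\tfrac1{12}\Ric_x(\eta,\eta)+c_1R(x)|\eta|^2\\
&+\tfrac1{24}(\nabla_\eta\Ric)_x(\eta,\eta)+c_2|\eta|^2\nabla_\eta R(x)+O(|\eta|^4).
\end{split}
\end{equation}
If $n$ is odd then $Z=0$, and if $n=4$ then $Z(x,x)=c_3R(x)$. The $c_i$ depend only on $n$. If $g$ is flat near $P$, then $U=1$ and $Z=0$ near $(P,P)$.
\end{lem}

\begin{proof}
Up to a normalizing constant, $G=\int_0^\infty e^{-tL_g}dt$. The integral over $t\ge1$ has a smooth kernel since $L_g>0$. By \cite[Theorems 2.26 and 2.30]{BGV}, for $N$ large and $0<t\le1$ the heat kernel near the diagonal equals
$$(4\pi t)^{-n/2}e^{-d^2/4t}\sum_{k=0}^Nu_k(x,y)t^k$$
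up to an error bounded in $C^l$. The $u_k$ are smooth. If $\omega_x(\eta)$ is the volume density in normal coordinates at $x$, then $u_0=\omega_x^{-1/2}$ and
$$u_k(\eta)=-u_0(\eta)\int_0^1t^{k-1}(u_0^{-1}L_gu_{k-1})(t\eta)\,dt.$$
Thus $u_0=1+\frac1{12}\Ric(\eta,\eta)+\frac1{24}(\nabla_\eta\Ric)(\eta,\eta)+O(|\eta|^4)$. By the contracted Bianchi identity, $u_1=cR(x)+c'\nabla_\eta R+O(|\eta|^2)$ with dimensional constants $c,c'$. In a flat region $u_0=1$ and the other $u_k$ vanish.

Finally, $\int_0^1t^{k-n/2}e^{-d^2/4t}dt$ is a smooth function of $d^2$ plus a multiple of $d^{2k+2-n}$. The latter carries a factor $\log d$ exactly when $2k+2-n$ is a nonnegative even integer. Collecting terms proves the lemma.
\end{proof}

In particular $\rho=\rho_g$ is continuous on $M\times M$, it is comparable to $d$, and $\rho/d\to1$ uniformly as $d\to0$.

The Euler-Lagrange equation of $J_\alpha$ is
\begin{equation}\label{EL}
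I_\alpha f=cf^{p-1}\quad(\alpha\ne n),\qquad 2I_nf+\tfrac1n\log f=c\quad(\alpha=n),
\end{equation}
with $c$ constant. By \eqref{cov}, a smooth positive $f$ solves \eqref{EL} exactly when $f^{2p/n}g$ has constant $\alpha$-curvature.

\begin{lem}\label{reg}
If $f$ solves \eqref{EL} and $C_0^{-1}\le f\le C_0$ almost everywhere, then $f$ is smooth and $\|f\|_{C^k}\le C(k,C_0,\alpha,g)$ for every $k$.
\end{lem}

\begin{proof}
Let $\gamma=\frac12\min(\alpha,1)$. The kernel $K_\alpha$ is smooth off the diagonal. Near the diagonal we use coordinates $(x,v)$ with $v=x-y$. Since $d^2$ is smooth and comparable to $|v|^2$, we have $|\partial_x^i\partial_v^jd|\le C|v|^{1-|j|}$ for all multi-indices $i,j$. By \eqref{G} with $l\ge|i|+|j|$, the function $\Theta=d^{n-2}G$ satisfies $|\partial_x^i\partial_v^j\Theta|\le C|v|^{-|j|}$. Since $\Theta$ is bounded below and $\rho=d\,\Theta^{-1/(n-2)}$, the chain rule gives
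$$|\partial_x^i\partial_v^jK_\alpha|\le C_{ij}|v|^{\gamma-n-|j|}.$$
Localize the kernel and cut it into pieces supported where $|v|\sim2^{-k}$. The Fourier transform $\sigma_k(x,\xi)$ in $v$ of the $k$-th piece satisfies, for all $N$,
$$|\partial_x^i\partial_\xi^j\sigma_k|\le C_{ijN}2^{-k(\gamma+|j|)}(1+2^{-k}|\xi|)^{-N}.$$
Summing over $k$ gives a symbol in $S^{-\gamma}_{1,0}$. Hence $I_\alpha:H^t\to H^{t+\gamma}$ is bounded for every $t$ \cite[Chapter 7]{Ta}.

The bounds on $f$ confine $c$ and the values of $I_\alpha f$ to compact intervals, which lie in $(0,\infty)$ if $\alpha\ne n$. So $f=\Phi(I_\alpha f)$, where $\Phi$ is smooth and each of its derivatives is bounded in terms of $C_0$. Moser's estimate $\|\Phi(u)\|_{H^t}\le C(1+\|u\|_{H^t})$, valid for $t\ge0$ with $C$ depending on $\|u\|_\infty$ \cite[Chapter 13]{Ta}, gives $\|f\|_{H^{t+\gamma}}\le C_t(1+\|f\|_{H^t})$. Iterate from $t=0$.
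\end{proof}

\subsection{Best constant}\label{best}

Put $s=\alpha-n$, so that $\frac1p=1+\frac s{2n}$. For a probability density $w$ with $w^{1/p}$ admissible, define
$$E_\alpha(w)=\frac1s\log J_\alpha(w^{1/p})\quad(s\ne0),\qquad E_n(w)=J_n(w).$$
Similarly let $\Lambda_\alpha=\frac1s\log Y_\alpha(\Sn)$ for $s\neq0$, and $\Lambda_n=Y_n(\Sn)$. Then \eqref{strict} says, for every $\alpha$, that $E_\alpha(w)<\Lambda_\alpha$ for some $w$.

Let $E^0_\alpha$ be the same functional on $\R^n$, with $|x-y|$ in place of $\rho$. The sharp inequalities of Lieb \cite{Lieb} ($\alpha<n$), of Dou and Zhu \cite{DZ} ($\alpha>n$; see also \cite{NN}), and of Carlen and Loss \cite{CL} and Beckner \cite{Be} ($\alpha=n$) state that
\begin{equation}\label{euc}
E^0_\alpha(w)\ge\Lambda_\alpha=E^0_\alpha(w_\lambda),\qquad w_\lambda(x)=c_n\Big(\frac\lambda{\lambda^2+|x|^2}\Big)^n,\quad\lambda>0.
\end{equation}
Here $c_n$ is chosen so that $\int w_\lambda=1$. Under stereographic projection $w_\lambda$ corresponds to the uniform density on $\Sn$.

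Use normal coordinates on a small ball $B_\delta=B_\delta(P)$, write $dV=\omega\,dx$, and set
\begin{equation}\label{psi}
\psi(x,y)=\log\frac{\rho(x,y)}{|x-y|}-\frac1{2n}\log\big(\omega(x)\omega(y)\big).
\end{equation}
If $w$ is supported in $B_\delta$, then $w\omega$ is a probability density on $\R^n$. The definitions give $|E_\alpha(w)-E_\alpha^0(w\omega)|\le\sup|\psi|$. This supremum tends to $0$ with $\delta$, uniformly in $P$, so \eqref{euc} yields the following.

\begin{lem}\label{local}
For each $\epsilon>0$ there is $\delta>0$ such that $E_\alpha(w)\ge\Lambda_\alpha-\epsilon$ whenever $w$ is supported in a ball of radius $\delta$.
\end{lem}

To prove \eqref{strict}, we choose a point $P$ and replace $g$ by a conformal metric, according to two alternatives.

\smallskip

\noindent{\bf (A)} \emph{$n\le5$, or $M$ is locally conformally flat.} Take any $P$. In the locally conformally flat case let $g$ be flat near $P$. Otherwise take conformal normal coordinates of high order at $P$ \cite[Theorem 5.1]{LP}; in particular $\Ric(P)=0$. Then
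\begin{equation}\label{mass}
G(P,y)=|y|^{2-n}+A+o(1).
\end{equation}
The positive mass theorem asserts that $A>0$ unless $(M,g)$ is conformally diffeomorphic to $\Sn$; see \cite{SY1,Sc,SY2} and \cite[Lemma 6.4 and Sections 9--11]{LP}.

\smallskip

\noindent{\bf (B)} \emph{$n\ge6$ and $M$ is not locally conformally flat.} Take $P$ with $W=W(P)\ne0$, and arrange that
\begin{equation}\label{gauge}
\Ric(P)=0,\qquad\Delta R(P)=0.
\end{equation}
To do so, start from conformal normal coordinates and multiply the metric near $P$ by $e^{2c|x|^4}$. This preserves $\Ric(P)=0$ and changes $\Delta R(P)$ by $-16n(n-1)(n+2)c$, so a suitable $c$ exists.

\smallskip

Fix a small $\delta$. In normal coordinates of the chosen metric, our test density is
$$\widehat w_\lambda=\frac{w_\lambda\,\chi_{B_\delta}}{m_\lambda\,\omega},\qquad m_\lambda=\int_{B_\delta}w_\lambda\,dx=1-O(\lambda^n).$$

\begin{prop}\label{expansion}
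Let $\alpha>0$ and $\lambda\to0$. In case {\rm(A)} there is $c'_{n,\alpha}>0$ with
$$E_\alpha(\widehat w_\lambda)=\Lambda_\alpha-c'_{n,\alpha}A\lambda^{n-2}+O(\lambda^{n-3/2}).$$
In case {\rm(B)}, with $|W|^2=\sum W_{ijkl}^2$ and $c_{n,\alpha}$ as in \eqref{cna},
$$E_\alpha(\widehat w_\lambda)=\Lambda_\alpha-\begin{cases}
\dfrac{\alpha}{192(\alpha+4)}|W|^2\lambda^4\log\dfrac1\lambda+O(\lambda^4),&n=6,\\[8pt]
c_{n,\alpha}|W|^2\lambda^4+O(\lambda^5),&n\ge7.\end{cases}$$
Consequently Theorem \ref{main}{\rm(i)} holds.
\end{prop}

The proof uses three lemmas. We write
$$r=|x|+|y|,\qquad v=x-y,\qquad\ell=|v|,\qquad e=v/\ell,\qquad z=\tfrac12(x+y),$$
and decompose $z=ae+be'$, where $b\ge0$ and $e'$ is a unit vector orthogonal to $e$.

Let $\mu_\lambda$ be the probability measure on $\R^n\times\R^n$ proportional to
$$|x-y|^s\,w_\lambda(x)^{1/p}w_\lambda(y)^{1/p}\,dx\,dy.$$
It is a dilate of $\mu_1$ and is invariant under the diagonal action of $O(n)$. On the sphere it becomes a multiple of $|\xi-\zeta|^sd\xi\,d\zeta$, so both of its marginals are $w_\lambda dx$. Therefore, for $0\le j<n$,
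\begin{equation}\label{tails}
\int r^j\,d\mu_\lambda=C_j\lambda^j,\qquad\int_{(B_\delta\times B_\delta)^c}r^j\,d\mu_\lambda=O(\lambda^n).
\end{equation}
Let $F(t)=(e^{st}-1)/s$ if $s\ne0$, and $F(t)=t$ if $s=0$.

\begin{lem}\label{reduce}
With $\mathcal A_\lambda=\int_{B_\delta\times B_\delta}F(\psi)\,d\mu_\lambda$, we have
$$E_\alpha(\widehat w_\lambda)=\Lambda_\alpha+\mathcal A_\lambda+O(\mathcal A_\lambda^2+\lambda^n).$$
\end{lem}

\begin{proof}
The function $\psi$ is bounded and tends to $0$ at the origin, so $\mathcal A_\lambda\to0$. For $s\ne0$,
$$J_\alpha(\widehat w_\lambda^{1/p})=m_\lambda^{-2/p}\,Y_\alpha(\Sn)\int_{B_\delta\times B_\delta}e^{s\psi}d\mu_\lambda=Y_\alpha(\Sn)\big(1+s\mathcal A_\lambda+O(\lambda^n)\big),$$
and we take logarithms. For $s=0$, put $k_\lambda=\log|x-y|+\frac1{2n}\log(w_\lambda(x)w_\lambda(y))$. Then $\int k_\lambda d\mu_\lambda=\Lambda_n$, and
$$J_n(\widehat w_\lambda)=m_\lambda^{-2}\int_{B_\delta\times B_\delta}(\psi+k_\lambda)\,d\mu_\lambda-\frac1n\log m_\lambda.$$
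Up to an additive constant, $k_\lambda$ is the logarithm of the chordal distance on $\Sn$. Hence $\int|k_\lambda(x,y)|w_\lambda(y)dy$ is a finite constant independent of $x$ and $\lambda$. Restricting the integral of $k_\lambda$ to $B_\delta\times B_\delta$ thus costs $O(\lambda^n)$.
\end{proof}

Our curvature convention is that $\langle\Rm(e',e)e,e'\rangle$ is the sectional curvature. When $\Ric(P)=0$ we have $\Rm(P)=W$. The symbol $\mathcal L$ will stand for any sum of two functions of $(x,y)$ of the following kind. The first is homogeneous of degree $3$ and depends linearly and $O(n)$-equivariantly on $\nabla\Rm(P)$. The second is homogeneous of degree $4$ and depends in the same way on $\nabla^2\Rm(P)$. They are bounded by $Cr^3$ and $Cr^4$ respectively.

\begin{lem}\label{twopoint}
Suppose $\Ric(P)=0$, and put $\kappa=\langle W(z,e)e,z\rangle$. In normal coordinates at $P$,
\begin{align}
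\log\frac{d(x,y)}\ell&=-\frac\kappa6-\frac{\kappa^2}{36}+\frac{|W(e,z)z|^2}{45}-\frac{\ell^2|W(z,e)e|^2}{60}+\mathcal L+O(r^5),\label{dist}\\
\log\omega(x)&=-\frac1{180}|W(\cdot,x)x|^2+\mathcal L+O(r^5),\label{vol}\\
U(x,y)&=1+q(v)+\mathcal L+O(r^5).\label{U2}
\end{align}
Here $|W(\cdot,x)x|$ is the Hilbert-Schmidt norm, and $q$ is the quartic part of the Taylor series of $U(P,\cdot)$.
\end{lem}

\begin{proof}
The standard expansion of the metric \cite[Section 5]{LP} reads
\begin{equation}\label{metric}
\begin{split}
g_x(X,X)={}&|X|^2-\tfrac13\langle W(x,X)X,x\rangle-\tfrac16\langle(\nabla_x\Rm)(x,X)X,x\rangle\\
&-\tfrac1{20}\langle(\nabla^2_{x,x}\Rm)(x,X)X,x\rangle+\tfrac2{45}|W(X,x)x|^2+O(|x|^5|X|^2).
\end{split}
\end{equation}
Taking $\frac12\operatorname{tr}\log g$, and using $\frac12(\frac2{45}-\frac1{18})=-\frac1{180}$, gives \eqref{vol}. It also follows from \eqref{metric} that the Christoffel symbols satisfy
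$$\Gamma_x(X,X)=\tfrac23W(x,X)X+O(|x|^2|X|^2).$$

Let $\gamma(t)=z+tv+\xi(t)$, $|t|\le\frac12$, be the minimizing geodesic from $y$ to $x$, so that $\xi(\pm\frac12)=0$. Small geodesic balls are convex, hence $|\gamma|\le r$ and $|\dot\gamma|\le C\ell$. The geodesic equation first gives $\|\xi\|_{C^1}=O(r\ell^2)$. With $X_0=W(z,v)v$, it then gives $\ddot\xi=-\frac23X_0+O(r^2\ell^2)$. Thus
$$\xi=\tfrac13(\tfrac14-t^2)X_0+O(r^2\ell^2)\quad\text{in }C^1.$$

We insert this into $d^2=\int g_\gamma(\dot\gamma,\dot\gamma)\,dt$, working modulo $O(r^5\ell^2)$. The first term of \eqref{metric} contributes
$$\ell^2+\int|\dot\xi|^2=\ell^2+\tfrac1{27}|X_0|^2.$$
The second is a quadratic form in $\gamma\wedge\dot\gamma$. We have $\gamma\wedge\dot\gamma=z\wedge v+O(r^2\ell^2)$, and integration by parts gives
$$\int\gamma\wedge\dot\gamma=z\wedge v+2\int\xi\wedge v+O(r^2\ell^4).$$
So the second term contributes
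$$-\tfrac13\Big(\kappa\ell^2+4\Big\langle X_0,\int\xi\Big\rangle\Big)=-\tfrac13\kappa\ell^2-\tfrac2{27}|X_0|^2.$$
In the remaining terms we may replace $(\gamma,\dot\gamma)$ by $(z+tv,v)$. They contribute
$$\ell^2\mathcal L+\tfrac2{45}\big(|W(v,z)z|^2+\tfrac1{12}|X_0|^2\big).$$
Since $\frac1{27}-\frac2{27}+\frac1{270}=-\frac1{30}$, we obtain
$$\frac{d^2}{\ell^2}=1-\frac\kappa3+\frac2{45}|W(e,z)z|^2-\frac{\ell^2}{30}|W(z,e)e|^2+\mathcal L+O(r^5).$$
This implies \eqref{dist}.

Finally, $\eta=\exp_x^{-1}y=-\dot\gamma(\frac12)=-v+O(r\ell^2)$. A radially parallel frame differs from the coordinate frame by $O(|x|^2)$, and $\Ric(P)=0$. So in coordinates
\begin{align*}
\Ric_x&=\nabla_x\Ric(P)+\tfrac12\nabla^2_{x,x}\Ric(P)+O(|x|^3),\\
(\nabla\Ric)_x&=\nabla\Ric(P)+\nabla_x\nabla\Ric(P)+O(|x|^2),
\end{align*}
and likewise for $R$. The quadratic and cubic terms of \eqref{U} therefore add up to $\mathcal L+O(r^5)$. The quartic Taylor term of $U(x,\exp_x\eta)$ depends smoothly on $x$, so it equals $q(v)+O(r^5)$. This proves \eqref{U2}.
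\end{proof}

Write $\E$ for integration against $\mu_1$.

\begin{lem}\label{moments}
Let $n\ge6$, $\alpha>0$ and $D=(n+\alpha-2)(n+\alpha-4)$. Then
\begin{gather*}
\E\,b^4=\frac{n^2-1}D,\qquad\E\,a^2b^2=\frac{(n-1)(n+\alpha-2)}{(n-2)D},\qquad\E\,b^2\ell^2=\frac{4\alpha(n-1)^2}{(n-2)D},\\
\E\,\ell^4=\frac{16\alpha(\alpha+2)(n-1)(n-3)}{(n-2)(n-4)D},\qquad\E|x|^4=\E|y|^4=\frac{n(n+2)}{(n-2)(n-4)}.
\end{gather*}
\end{lem}

\begin{proof}
The last formula is a beta integral for the marginal $w_1$. The variables $(a,b,\ell)$ have joint density proportional to
$$\ell^{\alpha-1}b^{n-2}\prod_\pm\big(1+b^2+(a\pm\ell/2)^2\big)^{-\frac{n+\alpha}2}.$$
Substitute $a+\ell/2=t_1\sqrt{1+b^2}$ and $a-\ell/2=t_2\sqrt{1+b^2}$. Then $b$ is independent of $(t_1,t_2)$, and has density proportional to $b^{n-2}(1+b^2)^{-(2n+\alpha-1)/2}$. With $N=2n+\alpha-3$, beta integrals give
\begin{equation}\label{bmom}
\E\,b^4=\frac{n^2-1}D,\qquad\E\,b^2(1+b^2)=\frac{(n-1)N}D,\qquad\E(1+b^2)^2=\frac{N(N-2)}D.
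\end{equation}

Put $\sigma=t_1+t_2$, $\theta=t_1-t_2$ and $S=2+t_1^2+t_2^2=2+\frac12(\sigma^2+\theta^2)$. On the half plane $\theta>0$, the pair $(t_1,t_2)$ has density proportional to
$$\theta^{\alpha-1}(1+t_1^2)^{-\frac{n+\alpha}2}(1+t_2^2)^{-\frac{n+\alpha}2}.$$
For $j=0,2$, apply the divergence theorem to the product of this density with each of the vector fields
$$\sigma\theta^j\,(1+t_1^2,\ 1+t_2^2),\qquad\theta^{j+1}\,(1+t_1^2,\ -1-t_2^2).$$
There is no boundary term at $\theta=0$, because $\alpha>0$. There is none at infinity, because the fields have degree at most $5$ while $|t_1|\le|x|$ and $|t_2|\le|y|$ have finite fourth moments. We get
$$\E\,S\theta^j=(n-1-j)\,\E\,\sigma^2\theta^j,\qquad(\alpha+j)\,\E\,S\theta^j=(n+\alpha-2)\,\E\,\theta^{j+2}.$$
Together with $S=2+\frac12(\sigma^2+\theta^2)$, these equations yield
$$\E\,\sigma^2=\frac{4(n+\alpha-2)}{(n-2)N},\qquad\E\,\theta^{j+2}=\frac{4(n-1-j)(\alpha+j)}{(n-2-j)(N-j)}\,\E\,\theta^j.$$
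Now use $a^2=\frac14(1+b^2)\sigma^2$, $\ell^2=(1+b^2)\theta^2$, independence, and \eqref{bmom}.
\end{proof}

\noindent{\bf Proof of Proposition \ref{expansion}.}
Let a bar denote the average over the diagonal action of $O(n)$. In the integral $\mathcal A_\lambda$ we may replace $F(\psi)$ by $\overline{F(\psi)}$.

The $O(n)$-average of a tensor vanishes if all its complete contractions vanish, because the invariant tensors are spanned by products of the metric. This applies to $W$, and to $\nabla\Rm(P)$, which has odd rank. By the Bianchi identities, every complete contraction of $\nabla^2\Rm(P)$ is a multiple of $\Delta R(P)$. Hence
\begin{equation}\label{null}
\overline\kappa=0,\qquad\overline{\mathcal L}=O(r^4),\qquad\overline{\mathcal L}=0\ \text{ under \eqref{gauge}}.
\end{equation}
With $\Theta=d^{n-2}G=U+d^{n-2}(Z\log d+h)$, formula \eqref{psi} becomes
\begin{equation}\label{split}
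\psi=\log\frac d\ell-\frac{\log\Theta}{n-2}-\frac{\log\omega(x)+\log\omega(y)}{2n}.
\end{equation}

\smallskip

\noindent{\bf Case (A).} We claim that
\begin{equation}\label{caseA}
\overline{F(\psi)}=-\frac A{n-2}\,\ell^{n-2}+O(r^{n-3/2}).
\end{equation}
If $g$ is flat near $P$, then $d=\ell$, $\omega=1$ and $\Theta=1+\ell^{n-2}h(x,y)$ with $h(P,P)=A$. The claim follows at once.

Otherwise $n\le5$. Then $Z=0$ for $n=3,5$, and $Z=O(r)$ for $n=4$ since $R(P)=0$. Lemma \ref{twopoint} gives
$$\Theta=1+h(P,P)\ell^{n-2}+\mathcal L+O(r^{n-3/2}).$$
Put $x=P$, average over spheres and compare with \eqref{mass}. By \eqref{null} this shows $h(P,P)=A$. Now \eqref{split} and Lemma \ref{twopoint} give
$$\psi=-\frac A{n-2}\ell^{n-2}-\frac\kappa6+\mathcal L+O(r^{n-3/2}).$$
Moreover $\psi^2=O(r^2)$ for $n=3$, and $\psi^2=O(r^4)$ for $n=4,5$. Thus $F(\psi)=\psi+O(r^{n-3/2})$, and \eqref{null} proves \eqref{caseA}.

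By \eqref{tails} and Lemma \ref{reduce}, the asserted expansion holds with $c'_{n,\alpha}=\E\,\ell^{n-2}/(n-2)>0$.

\smallskip

\noindent{\bf Case (B).} Let $T$ be the mean of $|W(\cdot,e)e|^2$ over unit vectors $e$. Since $W$ is trace free and $W_{ikjl}W_{iljk}=\frac12|W|^2$,
$$T=\frac{3|W|^2}{2n(n+2)}.$$
The operator $W(\cdot,e)e$ is symmetric and trace free on $e^\perp$. Averaging over orthonormal pairs $(e,e')$, first in $e'$, we find with $\tau=T/(n-1)$ that
\begin{equation}\label{avg}
\overline{|W(z,e)e|^2}=\tau b^2,\qquad\overline{|W(e,z)z|^2}=\tau b^2(a^2+b^2),\qquad\overline{\kappa^2}=\frac{2\tau b^4}{n+1}.
\end{equation}
In the second formula the mixed term drops out because it is odd in $e'$.

Next we determine $\overline{q(v)}=\beta\ell^4$ when $n\ge7$, and $Z(P,P)$ when $n=6$. Integrating the equation of $G(P,\cdot)$ over $B_t$ gives
\begin{equation}\label{flux}
\operatorname*{mean}_{|y|=t}\big(\omega\,t^{n-1}\partial_tG(P,y)\big)=2-n+C_n\int_{B_t}R\,G(P,\cdot)\,dV=2-n+O(t^5).
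\end{equation}
For the last equality, note that $\omega G(P,y)=|y|^{2-n}(1+O(|y|^2))$, and that by \eqref{gauge} the Taylor polynomial of $R$ of degree two has mean zero on spheres.

By \eqref{vol} and \eqref{null}, $\omega=1+O(t^3)$ and its spherical mean is $1-\frac T{180}t^4+O(t^5)$. By \eqref{U}, the smooth function $U(P,y)$ equals $1+U_3(y)+q(y)+O(t^5)$ with $U_3$ cubic. Differentiating \eqref{G}, we obtain
$$t^{n-1}\partial_tG=\begin{cases}2-n+(5-n)U_3+(6-n)q+O(t^5),&n\ge7,\\-4-U_3+Z(P,P)t^4+O(t^5|\log t|),&n=6.\end{cases}$$
The coefficient of $t^4$ in \eqref{flux} must vanish, so
\begin{equation}\label{beta}
\beta=\frac{(n-2)T}{180(n-6)}\quad(n\ge7),\qquad Z(P,P)=-\frac T{45}\quad(n=6).
\end{equation}

In both situations $\Theta=1+O(r^3)$ and $\psi=-\kappa/6+O(r^3)$. Hence
\begin{equation}\label{Fpsi}
F(\psi)=\psi+\frac s{72}\kappa^2+O(r^5).
\end{equation}

Let $n=6$. Then $\Theta=1-\frac T{45}\ell^4\log\ell+\mathcal L+O(r^4)$, and so
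$$\overline{F(\psi)}=\frac T{180}\ell^4\log\ell+O(r^4).$$
By scaling and \eqref{tails}, $\mathcal A_\lambda=\frac T{180}(\E\,\ell^4)\lambda^4\log\lambda+O(\lambda^4)$. Here $T=|W|^2/32$, and $\E\,\ell^4=30\alpha/(\alpha+4)$ by Lemma \ref{moments}. Lemma \ref{reduce} gives the asserted expansion.

Let $n\ge7$. Then $\Theta=U+O(r^5)$. Combining Lemma \ref{twopoint} with \eqref{null}, \eqref{split}, \eqref{avg}, \eqref{beta} and \eqref{Fpsi}, we get
\begin{align*}
\overline{F(\psi)}=\frac\tau{180}\Big[&4b^2(a^2+b^2)-3b^2\ell^2+\frac{5(s-2)}{n+1}b^4\\
&+\frac{n-1}{2n}(|x|^4+|y|^4)-\frac{n-1}{n-6}\ell^4\Big]+O(r^5).
\end{align*}
By \eqref{tails} and Lemma \ref{moments}, $\mathcal A_\lambda=\frac{T\,\Sigma}{180D}\lambda^4+O(\lambda^5)$, where
\begin{align*}
\Sigma={}&\frac{4(n+\alpha-2)}{n-2}+4(n+1)-\frac{12\alpha(n-1)}{n-2}+5(\alpha-n-2)\\
&+\frac{(n+2)D}{(n-2)(n-4)}-\frac{16\alpha(\alpha+2)(n-1)(n-3)}{(n-2)(n-4)(n-6)}.
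\end{align*}
Since $D=(n-2)(n-4)+\alpha(2n-6+\alpha)$, the terms free of $\alpha$ cancel. What remains is
\begin{align*}
\frac{(n-2)(n-4)(n-6)}\alpha\,\Sigma={}&(6-7n)(n-4)(n-6)+(n+2)(n-6)(2n-6+\alpha)\\
&-16(n-1)(n-3)(\alpha+2)\\
={}&-5(n-2)\big[3(n-2)\alpha+n^2-4n+12\big].
\end{align*}
Thus $\mathcal A_\lambda=-c_{n,\alpha}|W|^2\lambda^4+O(\lambda^5)$, and Lemma \ref{reduce} completes the proof.
\hfill$\Box$

\begin{rem}
For $\alpha=2$, formula \eqref{cna} gives $(n-2)c_{n,2}=\frac1{12n(n-4)(n-6)}$. This agrees with the relative decrease of the Yamabe quotient in Aubin's expansion.
\end{rem}

From now on $\alpha$ is fixed, \eqref{strict} holds, and we write $Y=Y_\alpha(M,g)$ and $Y_0=Y_\alpha(\Sn)$. In each of the three ranges we shall prove the following statement.

\smallskip

\noindent$(*)$\quad \emph{A normalized extremal exists. All normalized extremals solve \eqref{EL} and satisfy $C_0^{-1}\le f\le C_0$ with the same constant $C_0$.}

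\smallskip

By Lemma \ref{reg} and the Arzel\`a-Ascoli theorem, $(*)$ implies parts (ii) and (iii) of Theorem \ref{main}.

\section{Case of $\alpha<n$}\label{sec3}

\subsection{An almost sharp inequality}

Here $1<p<2$, and $K_\alpha$ is comparable to $d^{\alpha-n}$. The Euclidean HLS inequality in finitely many charts shows that
\begin{equation}\label{rough}
I_\alpha:L^{q_1}\to L^{q_2}\ \text{ is bounded if }\ 1<q_1<\frac n\alpha,\quad\frac1{q_2}=\frac1{q_1}-\frac\alpha n.
\end{equation}
In particular $I_\alpha:L^p\to L^{p'}$ is bounded and $Y<\infty$. By H\"older's inequality, $I_\alpha:L^{q_1}\to L^\infty$ is bounded for $q_1>n/\alpha$. On $L^\infty$ the operator is compact, being a norm limit of the operators with continuous kernels $\min(K_\alpha,k)$.

The next lemma is a variant of the Aubin type inequality in \cite{HZ}.

\begin{lem}\label{eps}
For every $\epsilon>0$ there is $C_\epsilon$ such that, for $0\le f\in L^p$,
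$$\langle I_\alpha f,f\rangle\le(Y_0+\epsilon)\|f\|_p^2+C_\epsilon\|f\|_1^2.$$
\end{lem}

\begin{proof}
Choose finitely many smooth $\eta_i\ge0$ with $\sum\eta_i^2=1$ and with small supports. By Lemma \ref{local} we can arrange that
$$\langle I_\alpha(\eta_if),\eta_if\rangle\le(Y_0+\epsilon/2)\|\eta_if\|_p^2.$$
Since $p<2$, Minkowski's inequality gives $\sum\|\eta_if\|_p^2\le\|f\|_p^2$. The difference $\langle I_\alpha f,f\rangle-\sum\langle I_\alpha(\eta_if),\eta_if\rangle$ is the quadratic form with kernel
$$\tfrac12K_\alpha(x,y)\sum_i(\eta_i(x)-\eta_i(y))^2\le Cd^2K_\alpha\le\frac\epsilon{2Y}K_\alpha+C_\epsilon.$$
The lemma follows.
\end{proof}

\subsection{Generalized Yamabe problem}

We use a version of Lions' concentration compactness argument \cite{Lions}, splitting functions according to their height.

\begin{prop}\label{compact}
Every normalized maximizing sequence has a subsequence converging in $L^p$ to a maximizer.
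\end{prop}

\begin{proof}
Let $f_j$ be such a sequence. Passing to a subsequence, we may assume that $f_j\rightharpoonup f$ in $L^p$, and that $t_k=\lim_j\int_{\{f_j\le k\}}f_j^p$ exists for each integer $k\ge1$. Then $t_k\uparrow t$ for some $t\in[0,1]$. After a further extraction, $|\int_{\{f_j\le j\}}f_j^p-t_j|\le1/j$.

Put $a_j=f_j\chi_{\{f_j\le j\}}$ and $b_j=f_j-a_j$. Then
$$\|a_j\|_p^p\to t,\qquad\|b_j\|_p^p\to1-t,\qquad\|b_j\|_1\le j^{1-p}\to0.$$
Hence $b_j\rightharpoonup0$ and $a_j\rightharpoonup f$ in $L^p$, and $\|f\|_p^p\le t$. Moreover
$$\lim_j\int_{\{a_j>k\}}a_j^p=t-t_k\to0\quad\text{as }k\to\infty.$$
Since $I_\alpha$ is compact on $L^\infty$ and bounded from $L^p$ to $L^{p'}$, the sequence $I_\alpha a_j$ is precompact in $L^{p'}$. So it converges strongly to $I_\alpha f$. Using Lemma \ref{eps} for $b_j$, we obtain
$$Y=\langle I_\alpha f,f\rangle+\lim_j\langle I_\alpha b_j,b_j\rangle\le Yt^{2/p}+Y_0(1-t)^{2/p}.$$
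As $Y_0<Y$ and $2/p>1$, this forces $t=1$. Then $\langle I_\alpha f,f\rangle=Y$ and $\|f\|_p=1$. Weak convergence together with convergence of the norms gives strong convergence.
\end{proof}

\noindent{\bf Proof of $(*)$ for $\alpha<n$.}
By Proposition \ref{compact}, the normalized maximizers form a nonempty compact subset of $L^p$. Since $K_\alpha>0$, such an $f$ also maximizes the quotient among functions of arbitrary sign. Hence $I_\alpha f=Yf^{p-1}$. Compactness bounds $\|f\|_1$ from below, and $K_\alpha\ge c>0$, so $f$ has a uniform positive lower bound.

For the upper bound we use the regularity lifting of Brezis and Kato (see \cite{Li} for integral equations). Put $u=f^{p-1}\in L^{p'}$, and fix $q>p'$ with $q(p-1)>n/\alpha$. Define
$$\mathcal S\phi=Y^{-1}I_\alpha\big(f^{2-p}\chi_{\{f>k\}}\phi\big).$$
Since $(2-p)n/\alpha=p$, H\"older's inequality and \eqref{rough} bound the norm of $\mathcal S$, on both $L^{p'}$ and $L^q$, by $C(\int_{\{f>k\}}f^p)^{\alpha/n}$. By compactness, one choice of $k$ makes this at most $\frac12$ for all normalized maximizers. Now
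$$u-\mathcal Su=Y^{-1}I_\alpha(f\chi_{\{f\le k\}})$$
is bounded by $Ck$, and the Neumann series gives $\|u\|_q\le Ck$. Thus $f$ is uniformly bounded in $L^{q(p-1)}$. Therefore $u=Y^{-1}I_\alpha f$ is uniformly bounded in $L^\infty$.
\hfill$\Box$

\section{Case of $\alpha>n$}\label{sec4}

Now $0<p<1$. The kernel $K_\alpha$ is continuous and nonnegative, and it vanishes exactly on the diagonal. As in \cite{HZ}, the enemy is concentration at a single point.

\begin{prop}\label{L1}
Every normalized minimizing sequence is bounded in $L^1$.
\end{prop}

\begin{proof}
Otherwise, along a subsequence, $\|f_j\|_1\to\infty$ and $f_jdV/\|f_j\|_1$ converges weakly to a probability measure $\nu$. Since $\langle I_\alpha f_j,f_j\rangle$ is bounded, $\iint K_\alpha\,d\nu\,d\nu=0$. Hence $\nu$ is a Dirac mass at some point $P$.

Fix $\delta>0$ and consider balls centered at $P$. We have $\int_{B_{\delta/2}}f_j\to\infty$, while
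$$C\ge\langle I_\alpha f_j,f_j\rangle\ge c_\delta\int_{B_{\delta/2}}f_j\int_{M\setminus B_\delta}f_j.$$
So $\int_{M\setminus B_\delta}f_j\to0$, and H\"older's inequality gives $\|f_j\chi_{B_\delta}\|_p\to1$. Replacing $f_j$ by $f_j\chi_{B_\delta}$ does not increase the quadratic form. Given $\epsilon>0$, Lemma \ref{local} with $\delta$ small therefore yields $Y\ge Y_0-\epsilon$. This contradicts \eqref{strict}.
\end{proof}

\noindent{\bf Proof of $(*)$ for $\alpha>n$.}
Let $f_j$ be a normalized minimizing sequence. By Proposition \ref{L1} we may assume that $f_jdV$ converges weakly to a finite measure $\nu=f\,dV+\nu_s$, with $\nu_s$ singular. Then
$$\langle I_\alpha f,f\rangle\le\iint K_\alpha\,d\nu\,d\nu=Y.$$

We show that $\|f\|_p\ge1$. By concavity, $f_j^p\le p\phi^{p-1}f_j+(1-p)\phi^p$ for any positive $\phi$. For continuous $\phi>0$ it follows that
$$1\le p\int\phi^{p-1}d\nu+(1-p)\int\phi^p\,dV.$$
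By approximation $(\nu+dV)$-almost everywhere, this holds for all Borel $\phi$ lying between two positive constants. Take $\phi=k$ on a null set carrying $\nu_s$, and $\phi=\min(f+\epsilon,k)$ elsewhere. Letting $k\to\infty$ and then $\epsilon\to0$ gives $\int f^p\ge1$. Thus $f$ is a minimizer, and in particular $Y>0$.

Let $f$ now be any normalized minimizer. Suppose $\Omega=\{f=0\}$ has positive measure. Adding $t\chi_\Omega$ to $f$ increases $\int f^p$ by $t^p|\Omega|$ and the quadratic form by $O(t)$. For small $t>0$ this lowers $J_\alpha$, which is impossible. So $f>0$ almost everywhere. The variations $f(1+t\phi)$, with $\phi$ bounded, then give $I_\alpha f=Yf^{p-1}$.

By Proposition \ref{L1}, $\|f\|_1$ is bounded uniformly over all normalized minimizers, and hence so is $\|I_\alpha f\|_\infty$. Since $p-1<0$, the equation gives a uniform positive lower bound for $f$. This in turn bounds $I_\alpha f$ from below, and therefore $f$ from above.
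\hfill$\Box$

\section{Case of $\alpha=n$}\label{sec5}

Write $\mathcal H(f)=\int f\log^+f\,dV$ and $k(x,y)=\log^+(1/\rho(x,y))$. Note that $\log\rho\geq-k$, that $\log\rho+k$ is continuous, and that $\int f\log f\ge\mathcal H(f)-C$.

Let $0<\beta<n$. The elementary inequality $tt'\le t\log^+t+e^{t'}$ for $t,t'\ge0$ gives, for $f\ge0$, any measurable $\Omega\subset M$ and any $x$,
\begin{equation}\label{young}
\beta\int_\Omega k(x,y)f(y)\,dV_y\le\int_\Omega f\log^+f\,dV+\int_\Omega\big(1+\rho(x,y)^{-\beta}\big)dV_y.
\end{equation}
In particular, for admissible $f$,
\begin{equation}\label{pot}
\|I_nf\|_\infty\le\mathcal H(f)+C.
\end{equation}
Put $m_\delta(f)=\sup_x\int_{B_\delta(x)}f$. Take $\Omega=B_\delta(x)$ in \eqref{young} and integrate against $f(x)$. By Fubini's theorem,
\begin{equation}\label{near}
\beta\iint_{d(x,y)<\delta}k(x,y)f(x)f(y)\le m_\delta(f)\,\mathcal H(f)+C_\beta\,\delta^{n-\beta}.
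\end{equation}
This is a form of the familiar improvement of Moser-Trudinger type inequalities for densities that are not concentrated at one point.

\begin{prop}\label{entropy}
$\mathcal H(f_j)$ is bounded along every minimizing sequence.
\end{prop}

\begin{proof}
Suppose that, along a subsequence, $\mathcal H(f_j)\to\infty$ and $f_jdV\rightharpoonup\nu$.

\smallskip

\noindent{\bf Case 1:} $\nu$ is not a Dirac mass. Choose neighborhoods of two points of its support at positive distance from each other. Every sufficiently small ball misses one of them. So there are $\delta>0$ and $m<1$ with $m_\delta(f_j)\le m$ for large $j$. Choose $\beta\in(nm,n)$. By \eqref{near},
$$J_n(f_j)\ge\Big(\frac1n-\frac m\beta\Big)\mathcal H(f_j)-C\to\infty,$$
a contradiction.

\smallskip

\noindent{\bf Case 2:} $\nu$ is the Dirac mass at $P$. Fix $\delta>0$, and put
$$a_j=f_j\chi_{B_\delta(P)},\qquad b_j=f_j-a_j,\qquad\epsilon_j=\int_{M\setminus B_{\delta/2}(P)}f_j\to0.$$
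Extend $J_n$ to functions of arbitrary mass by the same formula. Then
$$J_n(f_j)=J_n(a_j)+\frac1n\int b_j\log b_j+\iint\log\rho(x,y)\,(2a_j+b_j)(x)\,b_j(y).$$
In the double integral, the region $x\in B_{\delta/2}(P)$ contributes at least $-C_\delta\epsilon_j$. On the remaining region, integrate first in $y$ and apply \eqref{young} to $b_j$ with $\beta=1$. The contribution is at least $-2\epsilon_j(\mathcal H(b_j)+C)$. Also
$$\int b_j\log b_j\ge\mathcal H(b_j)-2\int b_j^{1/2}=\mathcal H(b_j)-o(1).$$
Since $2\epsilon_j<1/n$ for large $j$, we conclude that $J_n(f_j)\ge J_n(a_j)-o(1)$.

Let $m_j=\int a_j\to1$ and $\widehat a_j=a_j/m_j$. As $m_j\le1$ and the entropy is bounded below,
\begin{align*}
J_n(a_j)&=m_j^2J_n(\widehat a_j)+\frac{m_j(1-m_j)}n\int\widehat a_j\log\widehat a_j+\frac{m_j}n\log m_j\\
&\ge m_j^2J_n(\widehat a_j)-o(1).
\end{align*}
Given $\epsilon>0$, Lemma \ref{local} with $\delta$ small now yields $Y\ge Y_0-\epsilon$. This contradicts \eqref{strict}.
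\end{proof}

\noindent{\bf Proof of $(*)$ for $\alpha=n$.}
By Proposition \ref{entropy}, a minimizing sequence $f_j$ is uniformly integrable. We may assume that it converges weakly in $L^1$ to a probability density $f$. By convexity, $\int f\log f\le\liminf\int f_j\log f_j$, so $f$ is admissible. Uniform integrability also gives $\sup_jm_\delta(f_j)\to0$ as $\delta\to0$. By \eqref{near}, a small neighborhood of the diagonal contributes uniformly little to $\langle I_nf_j,f_j\rangle$ and to $\langle I_nf,f\rangle$. The kernel is continuous off the diagonal, so $\langle I_nf_j,f_j\rangle\to\langle I_nf,f\rangle$. Hence $Y$ is finite and $f$ is a minimizer.

Let $f$ be any minimizer. If $\Omega=\{f=0\}$ had positive measure, then
$$J_n\big((1-t)f+t\chi_\Omega/|\Omega|\big)=J_n(f)+\frac tn\log t+O(t)<J_n(f)$$
for small $t>0$. So $f>0$ almost everywhere. The variations $f(1+t\phi)$, with $\phi$ bounded and $\int f\phi=0$, give $2I_nf+\frac1n\log f=c$.

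Proposition \ref{entropy} and \eqref{pot} bound $\|I_nf\|_\infty$ uniformly over all minimizers. The condition $\int f=1$ then bounds $c$, and the equation bounds $|\log f|$.
\hfill$\Box$

\medskip

Theorems \ref{main} and \ref{yamabe} are now proved for every $\alpha>0$.

\begin{rem}
Part (iii) of Theorem \ref{main} fails on the round sphere, whose conformal group is noncompact. Nor can it be extended in general from extremals to all solutions of \eqref{curv} with fixed $Q$: for $\alpha=2$ and $n\ge25$ there are the counterexamples of Brendle and of Brendle and Marques \cite{Br,BM}. We make no claim about compactness of the full solution set for other values of $\alpha$.
\end{rem}

\end{document}
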